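\documentclass[notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\pd}{\partial}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Exact no-go theorems and stable non-singular solutions in cubic Horndeski theory with spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time-dependent, spherically symmetric backgrounds in the cubic subclass of Horndeski theory without assuming weak dependence on either coordinate. We derive the exact relation behind the no-go argument and find a curvature term that is absent from the generalized no-go theorem of Mironov and Sharov. For wormholes the obstruction survives: under explicit hypotheses we exclude symmetric dynamical throats, bouncing throats, and static wormholes with the scalar field $qt+\psi(r)$. For backgrounds with a regular centre it fails. For an arbitrary scale factor we give closed-form solutions on $\mathbb R^3$ that have no ghosts, gradient instabilities or superluminal modes. They include causally complete bounces arbitrarily close to a flat universe. For one family we also prove that the energy of perturbations is non-negative for all multipoles and wavelengths.
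\end{abstract}

\maketitle

\section{Introduction}

Horndeski theory \cite{Horndeski} can violate the Null Energy Condition (NEC) without an immediate instability \cite{DPSV,NEC}, so it is a natural place to look for bounces and wormholes. The difficulty is to keep such a solution stable everywhere. No-go theorems forbid this for flat \cite{LMR,Kobayashi} and open \cite{Akama} homogeneous universes and for static wormholes with a static scalar field \cite{Rubakov,Evseev}, see \cite{review} for a review. Known ways around the cosmological theorem include a vanishing effective Planck mass in the past \cite{Kobayashi,Ageeva} and a non-dynamical scalar mode \cite{Shtennikova}. Closed universes can bounce without violating the NEC at all, see e.g.\ \cite{Easson}. Recent no-go theorems for regular black holes \cite{DeFelice,Peng} assume a time-independent scalar field.

Backgrounds that depend on both time and radius were considered by Mironov and Sharov \cite{MS}. They obtained the high-momentum stability conditions in the cubic subclass, and Kiselev and Volkova \cite{Kiselev} showed that the monopole sector adds no new ones. It was argued in \cite{MS} that the no-go theorem extends to weak dependence on one coordinate, and from there to backgrounds with a non-singular timelike or spacelike gradient line of the scalar field. No stable non-singular solution was constructed there.

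We replace the weak-dependence argument by an exact one. In Secs.~\ref{sec:nogo} and \ref{sec:linear} we prove three no-go theorems for wormholes, none of which involves a small parameter. In Sec.~\ref{sec:sol} we construct stable non-singular solutions. They satisfy the hypotheses of the generalized theorem of \cite{MS}, which therefore does not hold as stated. To our knowledge they are the first complete bounces with non-compact space in single-field cubic Horndeski theory whose scalar mode propagates and is stable at every point. For one family we also exclude the low-momentum instabilities, which were not studied in \cite{MS,Kiselev}.

We use the conventions of \cite{MS}, with signature $(+,-,-,-)$ and $8\pi G=1$:
\begin{equation}\label{L}
L=-\tfrac12R+F(\pi,X)+K(\pi,X)\Box\pi,\qquad X=\nabla_\mu\pi\nabla^\mu\pi .
\end{equation}
All backgrounds are smooth, and $F$, $K$ are smooth near the values of $(\pi,X)$ that they take.

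\section{Stability conditions}

Let $D=F_X+K_X\Box\pi-K_\pi$. The energy-momentum tensor is
\begin{equation}\label{T}
T_{\mu\nu}=2D\,\pd_\mu\pi\pd_\nu\pi-K_X(\pd_\mu X\pd_\nu\pi+\pd_\nu X\pd_\mu\pi)-g_{\mu\nu}(F-\pd_\lambda K\pd^\lambda\pi).
\end{equation}
Short gravitational waves behave as in General Relativity. Short scalar perturbations $\chi$ have the Lagrangian $Z^{\mu\nu}\pd_\mu\chi\pd_\nu\chi$, where \cite{DPSV,Rubakov,MS}
\begin{align}
Z^{\mu\nu}={}&\big[D+\nabla_\lambda(K_X\nabla^\lambda\pi)-K_X^2X^2\big]g^{\mu\nu}
+\big[2(F_{XX}+K_{XX}\Box\pi)+4K_X^2X\big]\nabla^\mu\pi\nabla^\nu\pi\nonumber\\
&-2\nabla^{(\mu}K_X\nabla^{\nu)}\pi-2K_X\nabla^\mu\nabla^\nu\pi .\label{Z}
\end{align}
For the metric
\begin{equation}\label{metric}
ds^2=a^2(t,r)dt^2-b^2(t,r)dr^2-c^2(t,r)d\Omega^2
\end{equation}
we put $\cK^{00}=Z^t_t$, $\cK^{rr}=Z^r_r$, $\cK^\Omega=Z^\theta_\theta$ and $\cK^{tr}=-2abZ^{tr}$. Dots and primes denote $\pd_t$ and $\pd_r$. We call a background stable if the conditions of \cite{MS} hold strictly:
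\begin{equation}\label{stab}
\cK^{00}>0,\qquad \cK^\Omega>0,\qquad (\cK^{tr})^2+4\cK^{00}\cK^{rr}>0 .
\end{equation}
Some statements below also use
\begin{equation}\label{subsonic}
\cK^{rr}>0 .
\end{equation}
This means that the two radial sound rays move in opposite directions relative to the line $r=\text{const}$. It follows from \eqref{stab} wherever $\cK^{tr}=0$.

\section{No-go theorem}\label{sec:nogo}

\subsection{Exact relations.}

Where the gradient of $\pi$ is timelike, we choose coordinates in which $\pi=\pi(t)$. The lines $r=\text{const}$ are then the gradient lines, while $a$, $b$, $c$ remain arbitrary functions of both variables. Write
\begin{equation}
\pd_\tau=a^{-1}\pd_t,\qquad \pd_x=b^{-1}\pd_r,\qquad v=\pd_\tau\pi,\qquad \Gamma=\pd_xc,
\end{equation}
so that $X=v^2$. The combination $T^t_t-T^r_r$ and the $(t,r)$ component of the Einstein equations read
\begin{align}
DX-K_Xv\,\pd_\tau X&=-\frac bc\,\pd_\tau\Big(\frac{\pd_\tau c}{b}\Big)-\frac ac\,\pd_x\Big(\frac\Gamma a\Big),\label{E1}\\
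K_XXv\,\pd_x\ln a&=-\frac1c\big(\pd_\tau\Gamma-\pd_\tau c\;\pd_x\ln a\big).\label{E2}
\end{align}
From \eqref{Z} we find
\begin{equation}\label{Kadapted}
\cK^{rr}=D+\pd_\tau(K_Xv)+K_Xv\,\pd_\tau\ln\frac{c^2}{b}-K_X^2X^2,\qquad
\cK^{tr}=-\frac2v\,\pd_x(K_XX).
\end{equation}
We introduce the usual variable of the no-go argument \cite{LMR,Kobayashi},
\begin{equation}
\Theta=\pd_\tau\ln c-K_XXv .
\end{equation}
Eliminating $D$ between \eqref{E1} and \eqref{Kadapted}, and rearranging \eqref{E2}, we obtain
\begin{align}
|X|\,\cK^{rr}+\mathcal W&=-b\,\pd_\tau\Big(\frac\Theta b\Big)-\Theta^2,\qquad
\mathcal W\equiv\frac ac\,\pd_x\Big(\frac\Gamma a\Big),\label{I}\\
\pd_\tau\Gamma&=c\,\Theta\,\pd_x\ln a .\label{II}
\end{align}
For a spacelike gradient we take $\pi=\pi(r)$ and $v=\pd_x\pi$. The same computation gives \eqref{I} and \eqref{II} with the replacements
\begin{equation}\label{swap}
t\leftrightarrow r,\qquad \tau\leftrightarrow x,\qquad a\leftrightarrow b,\qquad \cK^{rr}\to\cK^{00}.
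\end{equation}

Equations (23), (25) and (28) of \cite{MS} keep only one of the two terms on the right of \eqref{E1}, and so omit $\mathcal W$. This term is built from the metric alone. It does not vanish when the scalar field depends on one coordinate, and it can have either sign.

\subsection{Integration along a gradient line.}

Along a gradient line put $y=\Theta/b$ and $d\lambda=ab\,dt$. Then \eqref{I} becomes
\begin{equation}
\frac{dy}{d\lambda}+y^2=-\frac{|X|\cK^{rr}+\mathcal W}{b^2}.
\end{equation}
Assume that $\lambda$ covers the real line, as it does when $t\in\mathbb R$ and $a$, $b$ are bounded below by positive constants. If the right-hand side were negative everywhere, $\exp\int y\,d\lambda$ would be positive and strictly concave on $\mathbb R$, which is impossible.

Now let the background be symmetric under $r\to-r$, and let $c$ have a local minimum at $r=0$ on every slice of constant $\pi$. At $r=0$ we have $a'=c'=0$ and $c''\ge0$, hence $\mathcal W\ge0$ and $\cK^{tr}=0$. The conditions \eqref{stab} would then make the right-hand side negative. This gives the first result.

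\begin{theorem}\label{th1}
On a timelike gradient line along which $\int ab\,dt$ diverges at both ends, there is a point with $\mathcal W\le-|X|\cK^{rr}$. In particular, if such a line is a mirror-symmetric throat of the slices of constant $\pi$, then \eqref{stab} fails on it, whatever the time dependence of the throat. The first statement also holds for spacelike gradient lines, with \eqref{swap}.
\end{theorem}

Thus the dependence on the second coordinate is ``weak'' when $|\mathcal W|<|X|\cK^{rr}$ (or $|X|\cK^{00}$). The ratio of $\dot\pi$ to $\pi'$ plays no role.

\subsection{Bounce in the presence of a throat.}

Without mirror symmetry a throat can move from one gradient line to another, so we follow the zeros of $\Theta$ instead. Consider a rectangle $[t_1,t_2]\times[r_1,r_2]$ in which $\pi=\pi(t)$, $X>0$ and \eqref{subsonic} holds. Suppose that
\begin{equation}\label{box}
\Theta|_{t_1}<0<\Theta|_{t_2},\qquad \Gamma|_{r_1}<0<\Gamma|_{r_2}.
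\end{equation}
The second pair of inequalities says that each slice has a throat. The first describes a transition from contraction to expansion when $K_X$ is negligible at $t_1$ and $t_2$. By \eqref{I},
\begin{equation}\label{key}
\Theta=\Gamma=0,\quad\dot\Theta\ge0\qquad\Longrightarrow\qquad\Gamma'<0 .
\end{equation}
We derive a contradiction in each of three cases:
\begin{enumerate}
\item[(i)] $\cK^{tr}=0$ throughout;
\item[(ii)] $\Theta$ changes sign only once on each line $r=\text{const}$;
\item[(iii)] $X'$ has no zeros.
\end{enumerate}

In case (i), $K_XX$ depends on $t$ only, so $\Theta=\pd_\tau\ln\hat c$ with $\hat c=c\exp(-\int K_XX\dot\pi\,dt)$. By \eqref{box}, $\hat c$ attains its minimum inside the rectangle. This contradicts \eqref{key}.

In the other two cases define $U(t,r)=\int_{t_1}^t\eta\,\Theta\,dt$, with $\eta=1$ in (ii) and $\eta=c|\pd_xa|>0$ in (iii). For each $r$ the minimum of $U$ over $t$ is attained at interior points, where $\Theta=0$ and $\dot\Theta\ge0$. For any such point $t_0$ and any $t$, Eq.~\eqref{II} gives
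\begin{equation}\label{GU}
|\Gamma(t,r)-\Gamma(t_0,r)|\le C\,[U(t,r)-U(t_0,r)]
\end{equation}
with a constant $C$. In (ii) this holds because $\Theta$ keeps its sign between $t_0$ and $t$, and in (iii) because $\dot U=\pm\dot\Gamma$. Hence $\Gamma$ takes a single value $\gamma(r)$ on all minimizers. The function $\gamma$ is continuous, since a limit of minimizers is a minimizer, and $\gamma(r_1)<0<\gamma(r_2)$.

Let $r_0$ be the last zero of $\gamma$, and let $t_\delta$ be a minimizer at $r_0+\delta$. Along a sequence $\delta\to0^+$ we have $t_\delta\to t_0$, where $t_0$ is a minimizer at $r_0$. Since $U(t_\delta,r_0+\delta)\le U(t_0,r_0+\delta)$,
\begin{equation}
0\le U(t_\delta,r_0)-U(t_0,r_0)\le\delta\,|t_\delta-t_0|\,\max|\pd_t\pd_rU|=o(\delta).
\end{equation}
By \eqref{GU}, $\Gamma(t_\delta,r_0)=o(\delta)$. Therefore $\gamma(r_0+\delta)=\delta\,\Gamma'(t_0,r_0)+o(\delta)$. This is negative by \eqref{key}, whereas $\gamma>0$ for $r>r_0$.

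\begin{theorem}\label{th2}
No solution with $\pi=\pi(t)$, $X>0$ and $\cK^{rr}>0$ satisfies \eqref{box} together with any one of (i), (ii), (iii). The same holds for $\pi=\pi(r)$, $X<0$ after the replacements \eqref{swap}, and then only the no-ghost condition $\cK^{00}>0$ is needed.
\end{theorem}

\section{No-go theorem for a linear dependence on time}\label{sec:linear}

We now let the gradient change its causal type. Take a shift-symmetric theory, $F=F(X)$ and $K=K(X)$, and the ansatz of \cite{Babichev},
\begin{equation}\label{static}
ds^2=f(r)dt^2-\frac{dr^2}{f(r)}-c^2(r)d\Omega^2,\qquad\pi=qt+\psi(r),\qquad q\ne0 .
\end{equation}
By a wormhole we mean that $r\in\mathbb R$, $f>0$, $c>0$, and that at both ends $c\to\infty$ and $\int dr/(1+f)$ diverges. Asymptotically flat wormholes are included. Suppose that $\cK^{rr}>0$ and $\cK^\Omega>0$ everywhere, and put
\begin{equation}
w=-f\psi',\qquad u=c'/c,\qquad s=K_Xw,\qquad n=-D/f,\qquad fX=q^2-w^2 .
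\end{equation}
The Einstein equations for $T^r_t$, $T^t_t-T^r_r$ and $T^t_t-T^\theta_\theta$ are
\begin{equation}\label{Est}
K_XX'=2nw,\qquad \frac{c''}{c}=u'+u^2=nX,\qquad f''=2fu^2-\frac2{c^2}-2n(q^2+w^2),
\end{equation}
and \eqref{Z} gives
\begin{equation}\label{KOm}
\cK^\Omega=s'-fn-K_X^2X^2 .
\end{equation}
In Appendix~A we show that $n<0$ wherever $w=0$, and that wherever $w\neq0$
\begin{equation}\label{Delta}
X'=-\frac{2s\Delta}{f\cK^{rr}},\qquad n=-\frac{K_X^2\Delta}{f\cK^{rr}},\qquad
\Delta'=-4u\mu^2+(\text{smooth})\cdot\Delta .
\end{equation}
Here
\begin{equation}
\mu=wu+\frac{f'X}{2w},\qquad \Delta=\mu^2+q^2u^2-\frac X{c^2}.
\end{equation}
It follows that $K_X\ne0$ wherever $w\ne0$. Otherwise $n=X'=0$ at that point, so $s'=0$ and $\cK^\Omega=0$.

Let $r_*$ be the rightmost point of the global minimum of $c$, and let $X_*=X(r_*)$. There $u=0$ and $nX\ge0$. Also $w\ne0$, because $w=0$ would give $n<0<X$. If $nX=0$ at $r_*$, then $\Delta(r_*)=0$. By \eqref{Est} and \eqref{Delta} the pair $(u,\Delta)$ obeys a homogeneous linear system with smooth coefficients. Then $u\equiv0$ near $r_*$, contrary to the choice of $r_*$. So $nX>0$ at $r_*$. Reflecting $r$ if necessary, we take $s(r_*)>0$. Two cases remain.

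\emph{Timelike gradient at the throat.} Here $n>0$ and $\Delta<0$ at $r_*$. Let $[r_*,r_+)$ be the maximal interval with $n>0$. On it $w\neq0$, $s$ grows by \eqref{KOm}, $X$ grows by \eqref{Delta}, and $u\ge0$ by \eqref{Est}. If $r_+$ were finite, we would have $s(r_+)>0$, so \eqref{Delta} would hold up to $r_+$. Gr\"onwall's inequality would then give $\Delta(r_+)<0$, that is, $n(r_+)>0$. Hence $r_+=\infty$. Since $w^2<q^2$, Eq.~\eqref{KOm} yields
\begin{equation}
\Big(\frac1s\Big)'<-\frac{X_*^2}{q^2}\qquad\text{for all }r>r_*,
\end{equation}
which is impossible for a positive function.

\emph{Spacelike gradient at the throat.} As long as $X<0$ we have $w\ne0$, $s>0$ and $\Delta>0$, so $X$ decreases. Thus $X\le X_*<0$ for all $r>r_*$. From $f|X|<w^2$ we get $fn=sfX'/(2w^2)\ge-s|X|'/(2|X|)$. Then \eqref{KOm} yields
\begin{equation}
\Big(\frac1{s\sqrt{|X|}}\Big)'<-\frac{|X|^{3/2}}{q^2+f|X|}\le-\frac{|X_*|^{3/2}}{q^2+f|X_*|}.
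\end{equation}
The integral of the right-hand side diverges, so a positive function again reaches zero.

\begin{theorem}\label{th3}
A shift-symmetric theory \eqref{L} has no wormhole \eqref{static} with $\cK^{rr}>0$ and $\cK^\Omega>0$ everywhere. No assumption is needed on the sign or the zeros of $X$ or $\psi'$.
\end{theorem}

For $q=0$ the corresponding result is due to Rubakov \cite{Rubakov}. For $q\ne0$, a wormhole satisfying \eqref{stab} would need a point where one radial sound ray is halted or reversed, so sound could not cross it in both directions.

\section{Stable non-singular solutions}\label{sec:sol}

\subsection{Rescaling of a static star.}

Away from throats $\mathcal W$ can be negative. Equation \eqref{I} then allows $\Theta\equiv0$ with $|X|\cK^{rr}=-\mathcal W>0$. In a flat homogeneous universe $\Theta\equiv0$ is a degenerate case \cite{Shtennikova}, and it is treated as such in \cite{MS}, but here it need not be.

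Let $N^2dt^2-h_{ij}dx^idx^j$ with $\pi=t$ be any static solution of the theory $-\frac12R+P(X)$. It is a fluid star with
\begin{equation}
Y=N^{-2},\qquad p=P(Y),\qquad\rho=2YP_Y-P,\qquad c_s^2=\frac{P_Y}{P_Y+2YP_{YY}} .
\end{equation}
Choose any smooth $\Phi(t)>0$ and put $\cH=\dot\Phi/\Phi$. Regarding these as functions of $\pi$, we define
\begin{equation}\label{FK}
K=\cH\ln Y,\qquad F=\frac{P(Y)}{\Phi^2}+X\big[\dot\cH\,(\ln Y-2)-\cH^2\big],\qquad Y=\Phi^2X .
\end{equation}
We claim that this theory has the solution
\begin{equation}\label{sol}
ds^2=\Phi^2(t)\big(N^2dt^2-h_{ij}dx^idx^j\big),\qquad\pi=t .
\end{equation}
Metrics of this form are known from the collapse of heat-conducting stars \cite{Oliveira}. Afshordi, Fontanini and Guariento \cite{AFG} used $K\propto\ln X$, and a rescaling of the ADM variables, to obtain the generalized McVittie black hole from the non-propagating cuscuton. We apply their idea to a regular star with a propagating scalar field.

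To prove the claim, take an arbitrary configuration in the gauge $\pi=t$, with lapse $\Phi N$, spatial metric $\Phi^2h_{ij}$ and any shift. Let $\theta$ be the trace of its extrinsic curvature. Integrating by parts, we may replace
\begin{equation}
K\Box\pi\;\to\;2\cH\sqrt X\,\theta-X\big[\dot\cH\,(\ln Y-2)+2\cH^2\big].
\end{equation}
The scalar Lagrangian becomes $P/\Phi^2+2\cH\sqrt X\theta-3\cH^2X$. Its last two terms subtract $\cH\sqrt X\delta^i_j$ from the extrinsic curvature in the Einstein--Hilbert term, which is exactly the contribution of $\dot\Phi$. Therefore
\begin{equation}\label{S}
S=\int dt\,\Phi^2(t)\int d^3x\sqrt h\,N\Big[\tfrac12\big(E_{ij}E^{ij}-E^2+R_h\big)+P(N^{-2})\Big],
\end{equation}
where $E_{ij}$ is the extrinsic curvature built from $h$, $N$ and the shift, and $R_h$ is the scalar curvature of $h$. This is the action of the original theory with the weight $\Phi^2(t)$. In the equations of motion $\dot\Phi$ multiplies only $E_{ij}$, so static solutions remain solutions. The scalar equation follows from the Bianchi identity because $\pd_\mu\pi\ne0$.

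On \eqref{sol} we have
\begin{gather}
\nabla^t\nabla_t\pi=-\cH X,\qquad\nabla^i\nabla_j\pi=\cH X\delta^i_j,\qquad K_XX=\cH,\qquad D=P_Y-\dot\cH-\cH^2,\nonumber\\
X\pd_tK_X=\dot\cH+2\cH^2,\qquad X(F_{XX}+K_{XX}\Box\pi)=YP_{YY}+\dot\cH-2\cH^2 .
\end{gather}
When these are inserted in \eqref{Z}, all terms with $\cH$ cancel:
\begin{equation}\label{Ksol}
\cK^{00}=P_Y+2YP_{YY},\qquad\cK^{rr}=\cK^\Omega=P_Y,\qquad\cK^{tr}=0 .
\end{equation}
So the stability conditions and the sound speed are those of the static star, for every $\Phi$.

Next we check that all causal geodesics are complete under the following assumptions:
\begin{enumerate}
\item $h$ is complete, and $N$ and $\Phi$ are bounded below by positive constants;
\item near each end of the time interval $\Phi$ is monotonic and $\int\Phi\,dt$ diverges.
\end{enumerate}
A geodesic of mass $M=0$ or $1$ has energy $\mathcal E=N(M^2\Phi^2+h^{ij}p_ip_j)^{1/2}$ and affine parameter $d\lambda=\Phi^2N^2dt/\mathcal E$. By Hamilton's equations $d\ln\mathcal E/dt$ lies between $0$ and $\cH$, so $\mathcal E\le C\Phi$. Hence $d\lambda/dt$ is at least a constant times $\Phi$. The $h$-speed per unit $\lambda$ is at most $\mathcal E/(N\Phi^2)$ and is bounded. On a finite range of $\lambda$ the geodesic thus stays in a compact set with bounded momenta, and it can be continued.

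A bounce with these properties is
\begin{equation}\label{bounce}
\Phi=\sqrt{1+t^2/t_b^2},\qquad t\in\mathbb R .
\end{equation}

\subsection{Two explicit families.}

\emph{Asymptotically flat universe.} We take Buchdahl's star \cite{Buchdahl},
\begin{equation}\label{Buch}
N=\frac{1-\varphi}{1+\varphi},\qquad h_{ij}=(1+\varphi)^4\delta_{ij},\qquad\varphi=\frac m{\sqrt{1+r^2}},\qquad P=\frac{\sqrt Y\,(1-Y^{-1/2})^6}{16m^4}.
\end{equation}
It has
\begin{equation}
\rho=\frac{3(1-N)^5}{8m^4},\qquad2YP_Y=\frac{1+5N}{6N}\,\rho,\qquad c_s^2=\frac{(1-N)(1+5N)}{30N^2}.
\end{equation}
For $0<m<2/3$ we have $1/5<N<1$. Hence \eqref{stab} and \eqref{subsonic} hold, and $0<c_s^2<1$ everywhere.

As $r\to\infty$ the metric \eqref{sol} tends to a flat Friedmann metric with scale factor $\Phi$, and its relative deviation from that metric is $O(m)$ everywhere. The scalar field does not depend on $r$, $\cK^{tr}=0$, and $a'\to0$ at infinity. For \eqref{bounce}, the functions $a$, $b$, $c$ are bounded below on every gradient line $r=\text{const}>0$. This solution meets the conditions listed for the generalized no-go theorem in \cite{MS}, yet it is stable and non-singular. Its coefficients \eqref{Ksol} tend to zero as $r\to\infty$, in agreement with the homogeneous theorem \cite{LMR}.

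\emph{Uniformly stable universe.} This decay can be avoided. We take Tolman's solution IV \cite{Tolman}, with $0<\epsilon\le1$:
\begin{equation}\label{Tol}
N^2=1+r^2,\quad h=\frac{dr^2}{\Gamma^2}+r^2d\Omega^2,\quad
\Gamma^2=(1+r^2)\Big(1-\frac{2\epsilon r^2}{1+2r^2}\Big),\quad
P=3(1-\epsilon)+\frac{\epsilon Y}{2-Y}.
\end{equation}
The static equations $r^2\rho=[r(1-\Gamma^2)]'$ and $1+r^2p=\Gamma^2(1+2rN'/N)$ are verified by substitution, and the angular equation follows from them. Since $0<Y\le1$,
\begin{equation}
\frac\epsilon2<\cK^{rr}=\cK^\Omega=\frac{2\epsilon}{(2-Y)^2}\le2\epsilon,\qquad
\frac15\le c_s^2=\frac{2-Y}{2+3Y}<1
\end{equation}
throughout space-time. The slices are asymptotically conical for $\epsilon=1$. For $\epsilon<1$ they are asymptotically hyperbolic, and conformal infinity has a timelike part, as in anti-de Sitter space.

For \eqref{Buch}, and for \eqref{Tol} with $\epsilon=1$, the optical metric $h/N^2$ is complete, so the slices are non-compact Cauchy surfaces. Large spheres are trapped when $\cH<0$ in the first case and when $\cH<-1/\sqrt2$ in the second. By Penrose's theorem \cite{Penrose}, the complete solutions with such a contracting stage violate the NEC. At the centre the sum of energy density and pressure is $2X(P_Y+\cH^2-\dot\cH)$, which is negative during a fast bounce.

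\begin{theorem}\label{th4}
For every smooth $\Phi>0$, the metric \eqref{sol} built on \eqref{Buch} with $0<m<2/3$, or on \eqref{Tol} with $0<\epsilon\le1$, solves the theory \eqref{FK}. It is stable at every point, and its scalar mode is subluminal. For \eqref{bounce}, and more generally under assumptions 1 and 2, it is complete for timelike and null geodesics.
\end{theorem}

\subsection{Low-momentum perturbations.}

The form \eqref{S} is exact, so it also governs perturbations of any wavelength. Once the lapse and the shift are eliminated, the quadratic action is
\begin{equation}\label{S2}
S^{(2)}=\int dt\,\Phi^2(t)\,(\mathcal T-\mathcal V).
\end{equation}
Here $\mathcal T$ and $\mathcal V$ are the kinetic and potential energies of perturbations of the static star, and their coefficients do not depend on time. A normal mode of the star with frequency $\omega$ therefore obeys
\begin{equation}
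\ddot\zeta+2\cH\dot\zeta+\omega^2\zeta=0 .
\end{equation}
For $\omega^2\ge0$ this is the equation of a gravitational wave in a Friedmann universe. It remains to find the signs of $\mathcal T$ and $\mathcal V$, which we do in Appendix~B.

\begin{theorem}\label{th5}
For the family \eqref{Tol} with $0<\epsilon\le1/8$ and any $\Phi$, we have $\mathcal T\ge0$ and $\mathcal V\ge0$ for all compactly supported perturbations satisfying the constraints, in every multipole and both parities.
\end{theorem}

In the absence of flux through infinity, \eqref{S2} gives $d(\mathcal T+\mathcal V)/dt=-4\cH\mathcal T$. Thus $\mathcal T+\mathcal V$ does not grow during expansion, and $\Phi^4(\mathcal T+\mathcal V)$ does not grow during contraction. In this sense these solutions have no tachyonic instabilities either. We do not claim this for \eqref{Buch} or for $\epsilon=1$, where we expect the star to have a Jeans instability.

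\section{Conclusion}

The exact relation \eqref{I} shows that the extension of the no-go theorem to dynamical backgrounds is decided by the curvature term $\mathcal W$. At a throat this term strengthens the obstruction, which leads to Theorems~\ref{th1} and \ref{th2}. Theorem~\ref{th3} covers static wormholes with a linearly time-dependent field and any causal type of its gradient. With a regular centre, $\mathcal W$ can instead supply the whole gradient energy of the scalar mode. The scale factor is then arbitrary, and a stable bounce exists with an arbitrarily small inhomogeneity of the metric.

Several questions remain open. We have not excluded all dynamical wormholes: those with sonic horizons, for example, lie outside Theorems~\ref{th2} and \ref{th3}. Our solutions that are proved stable at all wavelengths have a timelike conformal boundary, while the globally hyperbolic ones are proved stable only at high momenta. Finally, the analysis is linear. We have not estimated the strong coupling scale in the asymptotic regions, where $X$ or the coefficients \eqref{Ksol} become small.

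\section{Appendix}

\subsection{Radial coefficient for a linear dependence on time}

For \eqref{static} we have $\Box\pi=w'+2uw$, and \eqref{Z} gives
\begin{equation}\label{Krrst}
\cK^{rr}=-fn-s'+s\Big(2u+\frac{f'}f\Big)-K_X^2X^2-\frac{w^2}f\big[2(F_{XX}+K_{XX}\Box\pi)+4K_X^2X\big].
\end{equation}
At $w=0$ it follows that $\cK^{rr}+\cK^\Omega=-2fn-2K_X^2X^2$, so $n<0$ there.

For $w\ne0$ we multiply \eqref{Krrst} by $fX'$. We use $(F_{XX}+K_{XX}\Box\pi)X'=-(fn)'-K_X(\Box\pi)'$, together with $sX'=2nw^2$ and its derivative:
\begin{align}
f\cK^{rr}X'&=s\Big[fX''+2(uf+f')X'-\frac{fX'(fX'+4ww')}{2w^2}+2w(w'+2uw)'-2nX(fX+4w^2)\Big]\nonumber\\
&=s\Big[-f''X-2uf'X-\frac{f'^2X^2}{2w^2}+4w^2u'-2nX(fX+4w^2)\Big].
\end{align}
The second line uses the first two derivatives of $fX=q^2-w^2$. When $u'$ and $f''$ are taken from \eqref{Est}, the terms with $n$ cancel and the bracket equals $-2\Delta$. This is the first relation in \eqref{Delta}. The second follows from $K_XX'=2nw$.

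Let $\simeq$ denote equality up to a smooth multiple of $\Delta$. Then $X'\simeq n\simeq0$, and so
\begin{equation}
w'\simeq-\frac{f'X}{2w},\qquad u'\simeq-u^2,\qquad f''\simeq2fu^2-\frac2{c^2}.
\end{equation}
These give $\mu'\simeq-3u\mu$ and $(q^2u^2-X/c^2)'\simeq2u\mu^2$. Hence $\Delta'\simeq-4u\mu^2$.

\subsection{Positivity of the energy}

\emph{Kinetic energy.} Positivity of the kinetic energy for asymptotically flat stars was proved in \cite{PSW}. We give a direct argument for our case. Let $\mathcal D_i$ be the covariant derivative of $h$. We have
\begin{equation}
\mathcal T[E]=\tfrac12\int\sqrt h\,N(E_{ij}E^{ij}-E^2),\qquad \mathcal D^j(E_{ij}-Eh_{ij})=0 .
\end{equation}
For a function $\xi$ put $E^\xi_{ij}=N^{-1}\mathcal D_{(i}(N^2\mathcal D_{j)}\xi)$. The static Einstein equations give
\begin{equation}
\mathcal D^j(E^\xi_{ij}-E^\xi h_{ij})=(NR_{ij}-\mathcal D_i\mathcal D_jN+h_{ij}\mathcal D^2N)\mathcal D^j\xi=N(\rho+p)\mathcal D_i\xi .
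\end{equation}
Integrating by parts and using the constraint, we find
\begin{equation}
\mathcal T[E]=\mathcal T[E+E^\xi]+\tfrac12\int\sqrt h\,N^3(\rho+p)|\mathcal D\xi|^2 .
\end{equation}
In each multipole we take the regular decaying solution of $\mathcal D_i(N^2\mathcal D^i\xi)=-NE$. It exists because the maximum principle excludes a regular decaying solution of the homogeneous equation. For $\epsilon<1$ it falls off as $r^{-4}$, so the boundary terms vanish. Then $E_{ij}+E^\xi_{ij}$ is traceless, and $\mathcal T\ge0$.

\emph{Potential energy.} Let $\nu=\delta N/N$, and let $\mathcal V_0$ be the quadratic part of $-\int\sqrt h\,N(R_h/2+P)$ at fixed $N$. Eliminating the lapse gives
\begin{equation}\label{V}
\mathcal V=\max_\nu\Big\{\mathcal V_0-\int\sqrt h\,N\Big[\frac\nu2\,\delta R_h+\frac{\rho+p}{2c_s^2}\,\nu^2\Big]\Big\}.
\end{equation}
Any choice of $\nu$ thus gives a lower bound. The form $\mathcal V$ is invariant under spatial gauge transformations, so we use the Regge--Wheeler gauge \cite{RW}.

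An odd perturbation can be written as $d\theta^a\to d\theta^a+W^adr$, with $W$ divergence-free on the sphere. It leaves $\sqrt h$ unchanged and lowers $R_h$ by the square of the traceless second fundamental form of the spheres. Hence $\mathcal V\ge0$.

For an even perturbation we write $h=e^{2A}dr^2/\Gamma^2+r^2e^{2B}d\Omega^2$, with $A$, $B$, $\nu$ proportional to a real normalized harmonic. For $l=0,1$ we can also set $B=0$. For $l=1$ this requires solving a first-order equation, which we integrate inwards to keep the support compact. Define
\begin{gather}
L=l(l+1),\qquad\alpha=\frac{rN'}N,\qquad\sigma=1-\frac{r\Gamma'}\Gamma,\qquad j=\alpha+\sigma-1,\qquad\kappa=r\alpha'+j\alpha,\nonumber\\
\Lambda=L-2\Gamma^2\sigma,\qquad\Sigma=\frac{r^2(\rho+p)}{c_s^2},\qquad v=rB'-A,\qquad z=\Lambda B-2\Gamma^2v .
\end{gather}
The variable $z$ is the analogue of Moncrief's \cite{Moncrief}. The background equations imply
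\begin{equation}\label{bg}
(r\Lambda)'=L-2+\alpha\Sigma,\qquad\Gamma^{-2}+\kappa=(1+2\alpha)\sigma .
\end{equation}
With $y=re^B$, and $\nabla_\Omega^2$ the Laplacian of the unit sphere, one has up to boundary terms
\begin{equation}
\tfrac12\int\sqrt h\,NR_h=\int\frac{dr\,d\Omega}\Gamma\Big[Ne^A(1-\nabla^2_\Omega B)+\Gamma^2e^{-A}\big(Ny'^2+2N'yy'\big)\Big].
\end{equation}
Expanding, and using the background equations, we obtain
\begin{equation}
\mathcal V_0=\int dr\,\frac N\Gamma\Big\{-\Gamma^2v^2+A\big[2\alpha\Gamma^2v-(L-2)B\big]\Big\},\qquad
\frac{r^2}2\,\delta R_h=(rz)'-Lv-\alpha\Sigma B .
\end{equation}
We insert $A=rB'-v$ and $\nu=\alpha B-\beta(r)z$ in \eqref{V} and integrate by parts. The boundary terms at the centre are $O(r)$ and vanish. The result is $\mathcal V\ge\int dr\,(N/\Gamma)\mathcal F$, where
\begin{align}
\mathcal F={}&-(1+2\alpha)\Gamma^2v^2+(L-2+\alpha L)Bv+\tfrac12\big[(L-2)\sigma-\kappa\Lambda\big]B^2\nonumber\\
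&+\kappa Bz-L\beta vz+\tfrac12\big[\beta(1-j)-r\beta'-\Sigma\beta^2\big]z^2 .
\end{align}

For the solution \eqref{Tol} with $\epsilon\le1/8$,
\begin{gather}
\alpha=\frac{r^2}{1+r^2},\qquad r\alpha'=2\alpha(1-\alpha),\qquad
0<\Gamma^2\sigma=1-\frac{2\epsilon r^4}{(1+2r^2)^2}\le1,\qquad\frac1{\Gamma^2}\le\frac87(1-\alpha),\nonumber\\
0\le j=\frac{2\epsilon r^2}{(1+2r^2)[1+2(1-\epsilon)r^2]}\le\frac1{28},\qquad
\Sigma=\frac{4\epsilon r^2(1+r^2)(5+2r^2)}{(1+2r^2)^3}\le\frac{9\epsilon}4\le\frac9{32}.
\end{gather}

For $l\ge1$ we choose $\beta=(1+\alpha)/L$. By \eqref{bg},
\begin{align}
\mathcal F={}&\Gamma^2(v-\alpha\sigma B)^2+\tfrac12\big[(L-2)\sigma+\kappa\Lambda-2\alpha^2\sigma^2\Gamma^2\big]B^2\nonumber\\
&+\frac{z^2}{2L}\Big[1-\alpha+2\alpha^2-j(1+\alpha)-\frac\Sigma L(1+\alpha)^2\Big].
\end{align}
The term with $B^2$ is absent for $l=1$. For $l\ge2$ its bracket is at least $(L-4)\sigma>0$, because $\kappa\Lambda\ge0$. Since $1-\alpha+2\alpha^2\ge\frac7{16}(1+\alpha)^2$, the last bracket is at least $(1+\alpha)^2(\frac7{16}-\frac1{28}-\frac9{64})>0$.

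For $l=0$ we have $B=0$ and $z=-2\Gamma^2v$, and we choose $\beta=1$. Using $(1+2\alpha)(1-\alpha)\le9/8$, we get
\begin{equation}
\mathcal F=\frac{z^2}2\Big[1-j-\Sigma-\frac{1+2\alpha}{2\Gamma^2}\Big]\ge\frac{z^2}2\Big[1-\frac1{28}-\frac9{32}-\frac9{14}\Big]\ge0 .
\end{equation}
This completes the proof of Theorem~\ref{th5}.

\end{document}
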